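\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=2em,itemsep=3pt,topsep=4pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\Sq}{\mathsf S}
\newcommand{\dist}{\operatorname{dist}}

\title[Pole stability by partial fractions]{Pole stability of Cauchy bases by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The zeros of the Cauchy transform of an $s$-Ahlfors regular measure
on the line, $0<s<1$, are the poles of a rational orthonormal basis.
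Withanachchi showed that a Carleson packing condition governs the
displacement of these poles in every $L^p$, $1<p<\infty$, and that
finite packing is compatible with frames of any excess. We give a
short, self-contained proof of the full theorem. Squaring a finite
expansion by partial fractions yields a square function inequality,
and this replaces all singular integral estimates. One rational
multiplier handles the large gaps, and a Neumann series produces the
frames. The same estimates give the Schatten criterion at every
positive exponent.
\end{abstract}
\maketitle

\section{Introduction}

Consider a probability measure $\mu$ that is Ahlfors regular of
dimension $s\in(0,1)$ on a compact set $E\subset\R$. Every bounded gap
$g$ of $E$ contains one zero $a_g$ of
\[
 F(z)=\int_E\frac{d\mu(x)}{x-z},
\]
and the constant $1$ and the kernels
\[
 e_g(x)=\frac{\sqrt{w_g}}{x-a_g},\qquad w_g=F'(a_g)^{-1},
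\]
make up an orthonormal basis of $L^2(\mu)$.
Withanachchi~\cite[Theorem~1]{W} determined, up to constants, the
$L^p$ norm and essential norm of the correction caused by moving each
pole through a fraction of its gap. That theorem also gives a
condition under which the moved family is a basis, and examples in
which it is a redundant frame. We restate it as
Theorem~\ref{thm:main} and prove all of it, including the facts about
$(e_g)$ on which it rests. A short additional argument gives the
Schatten criterion \cite[Theorem~2]{W}, which is
Theorem~\ref{thm:schatten} below. The theorems of \cite{W} on curve
transport and on the exact index of chains are not treated here.

\subsection*{Packing and spectral estimates}
The starting point is the identity
\begin{equation}
 e_ge_h=e_h(a_g)\,e_g+e_g(a_h)\,e_h,\qquad g\ne h.
 \label{eq:product}
\end{equation}
It shows that the square of a finite expansion, with its diagonal
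terms removed, is another finite expansion. A square function
inequality therefore passes from $L^p$ to $L^{2p}$, and Parseval's
identity starts the induction. After that, an operator can be
estimated from the \emph{size} of its values on the basis
(Lemma~\ref{lem:size}). In \cite{W} the $L^p$ bounds come from size
and smoothness estimates for two families of kernels,
Calder\'on--Zygmund theory, and a Carleson embedding proved by a
Whitney covering. We estimate no kernel.

To pass from the small gaps to all gaps, we multiply a dense subspace
by a single rational function. This takes the place of the infinite
product, the weak limit of dual functionals, and the Cauchy
determinant in \cite{W}. For the lower Schatten bound we compare the
$S^2$ and $S^4$ norms of a finite piece of the operator. All exponents
are covered at once, without test functions with vanishing moments.

\subsection*{Frames on a thin Cantor set}
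On a thin Cantor set, $e_g$ resembles a Haar function. When its pole
moves far enough to the right, the part on the right child dominates,
and a Neumann series compares the moved functions with the indicators
of a partition. The approximation by step functions is needed only on
a sparse set of gaps, where absolute values suffice. Exact
orthogonality takes care of the other gaps. This avoids the
comparison with the whole Haar basis and the paraproduct transfer
used in \cite{W}.

\subsection*{Relation to earlier work}
Both theorems are due to Withanachchi, and \cite{W} contains the only
earlier proofs known to us. Several short steps are kept from that
paper and proved again below: the location of the zeros, the growth
bound for the measure of $-1/F$, the lower norm bound by testing and
interpolation, and the passage to essential norms. The choice of
endpoint chains in a thin Cantor set, with their step function model,
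is also taken from \cite{W}. It has precedents in
\cite{PereyraWard,BMS}. The orthonormal basis itself belongs to
Clark's theory \cite{Clark}.

The arguments that we substitute adapt classical ideas. Induction
from $p$ to $2p$ by a squaring identity is Cotlar's method for the
Hilbert transform \cite{Cotlar}. Our version is closest to its use for
martingale square functions by Pisier and Xu \cite{PisierXu}.
Lemma~\ref{lem:size} is a discrete form of the tent space duality
argument of Coifman, Meyer, and Stein \cite{CMS}; see also
\cite{FrazierJawerth}. Exchanging finitely many points by a rational
factor goes back at least to Levinson's work on exponentials
\cite{Levinson}, and the general principle is acknowledged in
\cite{W}. The upper Schatten bound uses the truncation of Rochberg
and Semmes \cite{RochbergSemmes}, as does \cite{W}. The lower bound
applies the Paley--Zygmund argument to singular values.

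Sections~\ref{sec:prelim} and~\ref{sec:results} contain the notation
and the statements. The canonical basis is treated in
Section~\ref{sec:basis}, and the two theorems are proved in
Section~\ref{sec:poles}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Regular sets and their gaps}
We assume that $\{0,1\}\subset E\subset[0,1]$ and write
$B(x,r)=E\cap(x-r,x+r)$. Regularity means that, for some $A\ge1$,
\begin{equation}
 A^{-1}r^s\le\mu(B(x,r))\le Ar^s,\qquad x\in E,\quad 0<r\le1.
 \label{eq:regular}
\end{equation}
The second inequality then holds for all $r>0$. Norms and inner
products refer to $\mu$. Implicit constants depend on $A,s$, on the
admissibility constants $c_*,c_0$ of Section~\ref{sec:results}, and on
any parameter shown as a subscript.

The set of bounded gaps $g=(u_g,v_g)$ is $\G$. Their lengths $\ell_g$
have sum at most one, so only finitely many exceed a given positive
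number. Fix an endpoint $\xi_g$ of each gap and put
\[
 B_g=B(\xi_g,\ell_g),\qquad \chi_g=\frac{\mathbf 1_{B_g}}{\mu(B_g)}.
\]
We write $h\preceq g$ when $\ell_h\le\ell_g$ and
$B_h\cap B_g\ne\varnothing$. In that case $|\xi_h-\xi_g|<2\ell_g$.

\subsection{Classical tools}
Besides basic functional analysis, Riesz--Thorin interpolation, and
Khintchine's inequality, we use two standard results.

The first is the maximal theorem. For $x\in E$, let $Mf(x)$ be the
supremum of the $\mu$-averages of $|f|$ over the open intervals
containing $x$. Then $\|Mf\|_p\le K_p\|f\|_p$ for $1<p<\infty$, with
$K_p$ independent of the measure \cite{GrafakosKinnunen}. We set
\[
 M_gf=\inf_{B_g}Mf.
\]

The second is the Herglotz representation
\cite[Chapter~II]{Donoghue}. Suppose that $G$ is holomorphic off
$[0,1]$, real on $\R\setminus[0,1]$, has positive imaginary part in
the upper half-plane, and equals $z-m-v/z+O(z^{-2})$ at infinity. Then
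\begin{equation}
 G(z)=z-m+\int\frac{d\nu(t)}{t-z}
 \label{eq:herglotz}
\end{equation}
for a positive measure $\nu$ of mass $v$ on $[0,1]$. On an open
interval where $G$ is meromorphic and real, $\nu$ consists of atoms at
the poles, each with mass equal to minus the residue.

\subsection{The canonical family}
Let $\V$ be the linear span of $1$ and the $e_g$. For $f\in\V$ define
\[
 \Sq f=\Bigl(\sum_g|\langle f,e_g\rangle|^2\chi_g\Bigr)^{1/2}.
\]
The next statement, proved in Section~\ref{sec:basis}, is all that we
need about the unperturbed family.

\begin{proposition}[Basis and square function]
\label{prop:basis}
The function $F$ has exactly one zero $a_g$ in each gap, and
$\dist(a_g,E)\asymp\ell_g$, $w_g\asymp\ell_g^{2-s}$. Moreover,
\begin{equation}
 \chi_g\lesssim e_g^2\lesssim\ell_g^{-s}\ \text{ on }E,\qquad
 \int|fe_g|\,d\mu\lesssim\ell_g^{s/2}M_gf\quad(f\in L^1).
 \label{eq:size}
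\end{equation}
The system $\{1\}\cup(e_g)$ is orthonormal. For $1<p<\infty$ it is an
unconditional basis of $L^p$, and
\begin{equation}
 \|\Sq f\|_p\lesssim_p\|f\|_p,\qquad f\in\V.
 \label{eq:square}
\end{equation}
\end{proposition}

\section{Main results}
\label{sec:results}

Take $c_*>0$ with $\dist(a_g,E)\ge c_*\ell_g$ for all $g$, and take
$0<c_0<c_*/2$. Complex poles $b_g$ are \emph{admissible} if
$|b_g-a_g|\le c_0\ell_g$. For such poles let
\[
 q_g(x)=\frac{\sqrt{w_g}}{x-b_g},\qquad d_g=q_g-e_g,\qquad
 \eta_g=\frac{|b_g-a_g|}{\ell_g},\qquad \lambda_g=\eta_g^2\ell_g^s.
\]
The packing norm is
\[
 \mathcal C(\lambda)=\sup_{x\in E,\ 0<t\le2}\ t^{-s}
       \sum_{\xi_g\in B(x,t),\ \ell_g\le t}\lambda_g.
\]
Restricting the sums to $\ell_g<r$ defines $\mathcal C_r(\lambda)$,
which decreases to a limit $\gamma(\lambda)$ as $r\downarrow0$. Put
$Dc=\sum_gc_gd_g$ for finite sequences $c$, and define $T$ on $\V$ by
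$T1=0$ and $Te_g=d_g$. The essential norm is the distance to the
compact operators. A family $(v_j)$ in $L^2$ is Bessel, a frame, or a
Riesz basis when its synthesis map $c\mapsto\sum_jc_jv_j$ on $\ell^2$
is bounded, bounded and onto, or an isomorphism, respectively.

\begin{theorem}[Packing, stability, and excess]
\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item For admissible poles, $(q_g)$ is Bessel exactly when
$\mathcal C(\lambda)<\infty$. Then, for $1<p<\infty$,
\[
 \|D\|_{\ell^2\to L^2}\asymp\mathcal C(\lambda)^{1/2},\qquad
 c_p\mathcal C(\lambda)^{1/2}\le\|T\|_{p\to p}
       \le C_p\mathcal C(\lambda)^{1/2}.
\]
The constants $c_p,C_p>0$ depend only on $p,A,s,c_*,c_0$. In
particular, they remain valid if any of the displacements are
cancelled.

\item If $\mathcal C(\lambda)<\infty$, then
$\|D\|_{\mathrm{ess},\ell^2\to L^2}=\|T\|_{\mathrm{ess},L^2\to L^2}$ and
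\[
 c_p\gamma(\lambda)^{1/2}\le\|T\|_{\mathrm{ess},L^p\to L^p}
       \le C_p\gamma(\lambda)^{1/2},\qquad 1<p<\infty.
\]
For each such $p$, compactness of $T$ on $L^p$ is equivalent to
$\gamma(\lambda)=0$.

\item If $C_p\gamma(\lambda)^{1/2}<1$, then $I+T$ is an isomorphism of
$L^p$ and $\{1\}\cup(q_g)$ is an unconditional basis of $L^p$. When
$\gamma(\lambda)=0$, this holds for all $1<p<\infty$, and the family is
a Riesz basis of $L^2$.

\item There is an Ahlfors regular Cantor probability measure, of
dimension $s\in(0,1)$, with the following property. For each
$N\in\{1,2,\ldots,\infty\}$, some admissible real poles make
$\{1\}\cup(q_g)$ a frame whose synthesis map has kernel of dimension
$N$. The frame bounds and the packing norms are uniform in $N$. For
finite $N$, a Riesz basis remains after removing the constant and
$N-1$ specified functions with unmoved poles. Thus $(q_g)$ is itself a
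Riesz basis when $N=1$.
\end{enumerate}
\end{theorem}

In (d) we use $c_*=49/100$ and $c_0=6/25$, the same values as in
\cite{W}.

\begin{theorem}[Schatten classes]
\label{thm:schatten}
Given admissible poles and complex numbers $\alpha_g,\beta_g$, put
$\zeta_g=(|\alpha_g|^2+|\beta_g|^2)^{1/2}$ and define $R$ on $\V$ by
\[
 R1=0,\qquad
 Re_g(x)=\frac{\sqrt{w_g}\,[\alpha_g(x-a_g)+\ell_g\beta_g]}
              {(x-a_g)(x-b_g)}.
\]
For $0<r<\infty$, the operator $R$ has an extension in the Schatten
class $S^r(L^2)$ exactly when $\zeta\in\ell^r$, and then
$\|R\|_{S^r}\asymp_r\|\zeta\|_{\ell^r}$.
\end{theorem}

\section{The canonical basis and its square function}
\label{sec:basis}

\begin{proof}[Proof of Proposition~\ref{prop:basis}]
\emph{Zeros and sizes.}
If $y\in E$, $a\in\R$, and $|y-a|\le Kr$, then, because $s<1$,
\begin{equation}
 \int_{|x-a|\ge r}\frac{|f(x)|}{|x-a|}\,d\mu(x)
 \le\sum_{k\ge0}\frac1{2^kr}\int_{B(y,(K+2)2^kr)}|f|\,d\mu
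 \lesssim_K r^{s-1}Mf(y).
 \label{eq:annuli}
\end{equation}
For $a\in g$ we have
\[
 \int_{x<a}\frac{d\mu(x)}{a-x}\asymp(a-u_g)^{s-1},\qquad
 \int_{x>a}\frac{d\mu(x)}{x-a}\asymp(v_g-a)^{s-1}.
\]
The upper bounds are \eqref{eq:annuli} with $f=1$. The lower bounds
come from the balls $B(u_g,a-u_g)$ and $B(v_g,v_g-a)$. Since $F'>0$ on
$g$, the function $F$ increases there from $-\infty$ to $+\infty$. At
its zero the two integrals agree, so
$a_g-u_g\asymp v_g-a_g\asymp\ell_g$.

Every point of $B_g$ is within $2\ell_g$ of $a_g$. Hence
\eqref{eq:annuli} with $r=\dist(a_g,E)$ gives
$\int|f|\,|x-a_g|^{-1}d\mu\lesssim\ell_g^{s-1}M_gf$. Also
\[
 \frac{\mu(B_g)}{4\ell_g^2}\le F'(a_g)
 \le\frac1{\dist(a_g,E)}\int\frac{d\mu(x)}{|x-a_g|}
 \lesssim\ell_g^{s-2}.
\]
Thus $w_g\asymp\ell_g^{2-s}$, and \eqref{eq:size} follows.

\smallskip
\emph{Orthogonality and density.}
The definitions give $\int e_g\,d\mu=0$ and $\int e_g^2\,d\mu=1$.
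Integrate the partial fraction identity \eqref{eq:product}, first
against $1$ and then against $e_g$, to get
\begin{equation}
 \int e_he_g\,d\mu=0,\qquad \int e_he_g^2\,d\mu=e_h(a_g),
 \qquad h\ne g.
 \label{eq:triple}
\end{equation}

The function $G=-1/F$ has the representation \eqref{eq:herglotz}.
Expansion of $F$ at infinity shows that $m=\int x\,d\mu$ and
$v=\|x-m\|_2^2$. Off $E$, the measure $\nu$ equals
$\sum_gw_g\delta_{a_g}$. For $x\in E$ and $0<r\le1$,
\[
 \frac{\nu((x-r,x+r))}{2r}\le\Im G(x+ir)
 \le\frac1{\Im F(x+ir)}\le\frac{2r}{\mu(B(x,r))},
\]
so $\nu((x-r,x+r))\le4Ar^{2-s}$. By \eqref{eq:regular}, a maximal
$r$-separated subset of $E$ has $O(r^{-s})$ points. Therefore
$\nu(E)\lesssim r^{2-2s}$ for every $r\le1$, and $\nu(E)=0$. It follows
that $\sum_gw_g=\|x-m\|_2^2$. As $\langle x-m,e_g\rangle=\sqrt{w_g}$,
this is the case of equality in Bessel's inequality:
\[
 x=m+\sum_g\sqrt{w_g}\,e_g\quad\text{in }L^2.
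\]
The series converges in every $L^p$, $p<\infty$, since on $E$
\[
 \sum_g\sqrt{w_g}\,|e_g(x)|=\int\frac{d\nu(t)}{|x-t|}
 \lesssim\sum_{k\ge0}2^k2^{-k(2-s)}\lesssim1.
\]
So $x$ belongs to the closure of $\V$ in $L^p$. Because
$xe_g=a_ge_g+\sqrt{w_g}$, this closure is invariant under
multiplication by $x$. It contains the polynomials and is therefore
all of $L^p$.

\smallskip
\emph{Squaring.}
We claim that, for $p=2,4,8,\ldots$ and finite sums $f=\sum_gc_ge_g$
with real coefficients,
\begin{equation}
 \|f\|_p\asymp_p\|\Sq f\|_p.
 \label{eq:induction}
\end{equation}
For $p=2$ the two sides are equal. Assume the claim for some $p$. By
\eqref{eq:product},
\[
 f^2=\Delta+2u,\qquad \Delta=\sum_gc_g^2e_g^2,\qquad
 u=\sum_g\tau_gc_ge_g,\qquad \tau_g=\sum_{h\ne g}c_he_h(a_g).
\]
Using \eqref{eq:triple}, the bound $|c_g|\le\int|fe_g|\,d\mu$, and
\eqref{eq:size}, we find
\[
 |\tau_g|=\Bigl|\int(f-c_ge_g)e_g^2\,d\mu\Bigr|
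 \le2\|e_g\|_\infty\int|fe_g|\,d\mu\lesssim M_gf.
\]
Hence $\Sq u\lesssim Mf\cdot\Sq f$ pointwise. Put $X=\|f\|_{2p}$ and
$Y=\|\Sq f\|_{2p}$. The induction hypothesis for $u$, H\"older's
inequality, and the maximal theorem give $\|u\|_p\lesssim_pXY$.

For the diagonal term, \eqref{eq:size} gives
$(\Sq f)^2\lesssim\Delta$ and, for $\varphi\ge0$,
\[
 \int\Delta\varphi\,d\mu\lesssim\sum_gc_g^2M_g\varphi
 \le\int(\Sq f)^2M\varphi\,d\mu\lesssim_pY^2\|\varphi\|_{p'}.
\]
Thus $\|\Delta\|_p\asymp_pY^2$. The identity $f^2=\Delta+2u$ now
yields
\[
 X^2\lesssim_pY^2+XY,\qquad Y^2\lesssim_pX^2+XY.
\]
Both numbers are finite, so $X\asymp_pY$. This proves
\eqref{eq:induction}.

\smallskip
\emph{All exponents.}
For a finitely supported sequence with $|\varepsilon_g|\le1$, let
$\Lambda_\varepsilon f=\sum_g\varepsilon_g\langle f,e_g\rangle e_g$.
Taking real and imaginary parts extends \eqref{eq:induction} to
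complex coefficients. For $p=2^k$ and $f\in\V$ we obtain
\[
 \|\Lambda_\varepsilon f\|_p\lesssim_p\|\Sq f\|_p
 \lesssim_p\|f-\langle f,1\rangle\|_p\le2\|f\|_p.
\]
By density, interpolation, and
$\Lambda_\varepsilon^*=\Lambda_{\overline\varepsilon}$, these
multipliers are uniformly bounded on each $L^p$, $1<p<\infty$.
Together with the density of $\V$, this is the unconditional basis
property. Finally, take random signs $\varepsilon_g$. Khintchine's
inequality gives
$\|(\sum_g|\langle f,e_g\rangle|^2e_g^2)^{1/2}\|_p\lesssim_p\|f\|_p$,
and \eqref{eq:square} follows from $\chi_g\lesssim e_g^2$.
\end{proof}

\section{Pole perturbations}
\label{sec:poles}

\subsection{Operator bounds from packing}
All the upper bounds in Theorem~\ref{thm:main}(a),(b) and
Theorem~\ref{thm:schatten} come from one lemma.

\begin{lemma}[A size criterion]
\label{lem:size}
Let $R$ be linear on $\V$, with $R1=0$ and $|Re_g|\le z_g|e_g|$ on $E$
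for some numbers $z_g\ge0$. Put
\[
 \sigma_g^2=\sum_{h\preceq g}z_h^2\,(\ell_h/\ell_g)^s,\qquad
 \sigma=\sup\{\sigma_g:z_g\ne0\}.
\]
Then $\|R\|_{p\to p}\lesssim_p\sigma$ for $1<p<\infty$.
\end{lemma}

\begin{proof}
We may assume $0<\sigma<\infty$ and ignore the gaps with $z_g=0$. The
function $G_g=\sum_{h\preceq g}z_h^2\ell_h^s\chi_h$ has integral
$\sigma_g^2\ell_g^s\le A\sigma^2\mu(B_g)$. By Chebyshev's inequality,
\[
 \Omega_g=\{x\in B_g:G_g(x)\le2A\sigma^2\}
\]
carries at least half of the mass of $B_g$. Given $x$, let $g$ be a
longest gap with $x\in\Omega_g$, if there is one. Every $h$ with
$x\in\Omega_h$ satisfies $h\preceq g$, so
\[
 \sum_hz_h^2\ell_h^s\chi_h(x)\mathbf 1_{\Omega_h}(x)
 \le G_g(x)\le2A\sigma^2.
\]
Let $f\in\V$, $c_g=\langle f,e_g\rangle$, and $\varphi\in L^{p'}$. Use
\eqref{eq:size}, and then Cauchy--Schwarz in $g$:
\begin{align*}
 |\langle Rf,\varphi\rangle|
 \lesssim\sum_g|c_g|z_g\ell_g^{s/2}M_g\varphi
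 &\le2\int M\varphi\sum_g|c_g|z_g\ell_g^{s/2}
             \chi_g\mathbf 1_{\Omega_g}\,d\mu\\
 &\le2\sqrt{2A}\,\sigma\int M\varphi\cdot\Sq f\,d\mu.
\end{align*}
By \eqref{eq:square} and the maximal theorem, the last integral is
$\lesssim_p\|\varphi\|_{p'}\|f\|_p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Put $\omega_g(x)=(b_g-a_g)/(x-a_g)$. On $E$ we have
$|\omega_g|\le\eta_g/c_*<1/2$ and
\begin{equation}
 q_g=\frac{e_g}{1-\omega_g},\qquad
 d_g=\frac{\omega_ge_g}{1-\omega_g}
    =\frac{b_g-a_g}{\sqrt{w_g}}\cdot\frac{e_g^2}{1-\omega_g}.
 \label{eq:difference}
\end{equation}
Lemma~\ref{lem:size} applies with $z_g=2\eta_g/c_*$. Every
$h\preceq g$ occurs in the packing sum with center $\xi_g$ and radius
$2\ell_g$, so $\sigma_g^2\lesssim\mathcal C(\lambda)$. This gives
$\|T\|_{p\to p}\le C_p\mathcal C(\lambda)^{1/2}$. If $U$ is the
isometry $c\mapsto\sum_gc_ge_g$, then $D=TU$ and $T=DU^*$. Hence
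$\|D\|=\|T\|_{2\to2}$.

Conversely, suppose that $D$ is bounded. Fix $x\in E$ and $0<t\le2$,
and let $f=\mathbf 1_{B(x,2t)}$. If $\xi_g\in B(x,t)$ and
$\ell_g\le t$, then $f=1$ on $B_g$. In \eqref{eq:difference} we have
$\Re(1-\omega_g)^{-1}\ge2/9$ and $|b_g-a_g|^2/w_g\asymp\lambda_g$.
Therefore
\[
 |\langle f,d_g\rangle|\gtrsim\lambda_g^{1/2}\int fe_g^2\,d\mu
 \gtrsim\lambda_g^{1/2}.
\]
The sum of $\lambda_g$ over these gaps is thus
$\lesssim\|D^*f\|^2\lesssim\|D\|^2t^s$. We conclude that
$\|D\|\asymp\mathcal C(\lambda)^{1/2}$. The synthesis map of $(q_g)$
is $U+D$, which proves the Bessel criterion. The lower bound on $L^p$
follows from interpolation:
\[
 \mathcal C(\lambda)\lesssim\|T\|_{2\to2}^2
 \le\|T\|_{p\to p}\|T\|_{p'\to p'}
 \le C_{p'}\mathcal C(\lambda)^{1/2}\|T\|_{p\to p}.
\]
None of the constants depends on the choice of admissible poles.
\end{proof}

\subsection{Essential norm and the large gaps}
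Let $P_r$ be the coordinate projection onto $1$ and the $e_g$ with
$\ell_g\ge r$. These operators have finite rank. By
Proposition~\ref{prop:basis}, they are uniformly bounded and tend
strongly to $I$ on each $L^p$, $1<p<\infty$, as $r\downarrow0$. The
operator $T_r=T(I-P_r)$ is the correction obtained by moving only the
poles with $\ell_g<r$. Part~(a) therefore gives
\begin{equation}
 c_p\mathcal C_r(\lambda)^{1/2}\le\|T_r\|_{p\to p}
 \le C_p\mathcal C_r(\lambda)^{1/2}.
 \label{eq:tail}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)}]
Since $T-T_r$ has finite rank, \eqref{eq:tail} gives the upper bound.
If $K$ is compact on $L^p$, then
$\|K(I-P_r)\|_{p\to p}=\|(I-P_r)K^*\|_{p'\to p'}\to0$. Hence
\[
 \|T_r\|_{p\to p}\le\|T-K\|_{p\to p}\|I-P_r\|_{p\to p}+o(1),
\]
and the lower bound follows after decreasing $c_p$. The relations
$D=TU$ and $T=DU^*$ show that $D$ and $T$ have equal essential norms
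when $p=2$.

The compactness criterion also covers $\mathcal C(\lambda)=\infty$. A
single gap contributes at most $c_0^2$ to the packing norm, so
$\gamma(\lambda)=\infty$ in that case. Part~(a), applied to $TP_r$,
gives $\|TP_r\|_{p\to p}\to\infty$, so $T$ is unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(c)}]
By \eqref{eq:tail}, we can fix $r$ with $\|T_r\|_{p\to p}<1$. Then
$I+T_r$ is invertible, and $I+T$ differs from it by an operator of
finite rank. By the Fredholm alternative, it suffices to show that
$I+T$ has dense range. Let
\[
 \Phi(x)=\prod_{\ell_g\ge r}\frac{x-a_g}{x-b_g}.
\]
This finite product and its reciprocal are bounded on $E$, so
$\Phi\cdot(I+T_r)\V$ is dense in $L^p$.

A member of $(I+T_r)\V$ is a rational function, bounded at infinity,
with simple poles among the $a_g$ with $\ell_g\ge r$ and the $b_g$
with $\ell_g<r$. Points attached to different gaps are distinct,
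because $\Re b_g\in g$. After multiplication by $\Phi$, the function is
still bounded at infinity, and it has simple poles among the $b_g$
only. Partial fractions give
\[
 \Phi\cdot(I+T_r)\V\subset
 \operatorname{span}\bigl(\{1\}\cup(q_g)\bigr)=(I+T)\V.
\]
Thus $I+T$ is an isomorphism. It carries the unconditional basis
$\{1\}\cup(e_g)$, which is orthonormal when $p=2$, to
$\{1\}\cup(q_g)$.
\end{proof}

\subsection{Cantor frames of prescribed excess}
Let $0<\rho\le1/8$, and let $E$ be the Cantor set generated by
$x\mapsto\rho x$ and $x\mapsto1-\rho+\rho x$. A binary word $J$ of
length $n$ denotes a cylinder, with left and right children $J0$ and
$J1$. It also indexes the gap between those children. The cylinder has
convex hull $[x_J,x_J+L_J]$, where $L_J=\rho^n$, and we give it mass
$m_J=2^{-n}$. If $\rho^{n+1}<r\le\rho^n$, a ball of radius $r$ centered
on $E$ contains a cylinder of generation $n+1$ and meets only one of
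generation $n$. So \eqref{eq:regular} holds with
$s=\log2/\log(1/\rho)$. Write
\[
 \phi_J=m_J^{-1/2}\mathbf 1_J,\qquad
 h_J=\frac{\phi_{J1}-\phi_{J0}}{\sqrt2},\qquad
 \psi_J=\frac7{4\sqrt2}\Bigl(\phi_{J1}-\frac25\phi_{J0}\Bigr).
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(d)}]
In this proof, $C$ and the constants in $O(\cdot)$ are absolute. For
$1\le N\le\infty$, put
\[
 \mathcal K=\{1^j0^n:0\le j<N,\ n\ge0\},\qquad
 \mathcal Z=\{1^j:0\le j<N-1\},\qquad
 \mathcal A=\mathcal K\setminus\mathcal Z.
\]
Set $b_J=x_J+\frac57L_J$ for $J\in\mathcal A$, and $b_J=a_J$ otherwise.
We show that, for one small $\rho$, the family
$(q_J)_{J\notin\mathcal Z}$ is a Riesz basis with bounds independent
of $N$.

\smallskip
\emph{The step functions.}
The set $\mathcal K$ contains the prefixes of its members, and the
maximal cylinders outside $\mathcal K$ are the $J1$ with
$J\in\mathcal A$. They partition $E$ up to a countable set. Let
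$\mathcal H$ be the subspace of $L^2$ with orthonormal basis
$(\phi_{J1})_{J\in\mathcal A}$. The Haar family
$\{1\}\cup(h_J)_{J\in\mathcal K}$ is another orthonormal basis of
$\mathcal H$. Indeed, its members are constant on the pieces of the
partition, and the indicator of a cylinder is a combination of $1$ and
the Haar functions of its proper prefixes. Let
$H:\C\oplus\ell^2(\mathcal K)\to L^2$ be its synthesis map.

If $J\in\mathcal A$, then $J0\in\mathcal A$. Hence
$W\phi_{J1}=\phi_{J01}$ defines an isometry of $\mathcal H$. From
$\phi_{J0}=\sum_{k\ge1}2^{-k/2}\phi_{J0^k1}$ we get, for
$J\in\mathcal A$,
\[
 \psi_J=\frac7{4\sqrt2}
   \Bigl(I-\frac25\sum_{k\ge1}2^{-k/2}W^k\Bigr)\phi_{J1},
 \qquad
 \frac25\sum_{k\ge1}2^{-k/2}=\frac{2(1+\sqrt2)}5<1.
\]
By the Neumann series, the synthesis map $\Psi$ of
$(\psi_J)_{J\in\mathcal A}$ is an isomorphism onto $\mathcal H$. Thus
$H^*\Psi$ is invertible, and
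\begin{equation}
 \|\Psi\|+\|(H^*\Psi)^{-1}\|\le C.
 \label{eq:model}
\end{equation}

\smallskip
\emph{The errors.}
Fix a word $J$ of length $n$ and use the coordinate $t=(x-x_J)/L_J$.
Let $J^{(k)}$ be the $k$th ancestor of $J$, with $J^{(k)}=E$ for
$k\ge n$. The children of $J$ lie in $[0,\rho]$ and $[1-\rho,1]$. For
$1\le k\le n$, the set $J^{(k)}\setminus J^{(k-1)}$ has mass
$2^{k-1}m_J$ and distance at least $\rho^{-k}/2$ from $[0,1]$. So, for
$1/4\le t\le3/4$,
\[
 \frac{L_J}{m_J}F=\frac1{2(1-t)}-\frac1{2t}+O(\rho),\qquad
 \frac{L_J^2}{m_J}F'=\frac1{2(1-t)^2}+\frac1{2t^2}+O(\rho).
\]
For small $\rho$ it follows that $a_J$ has coordinate
$\frac12+O(\rho)$ and that
$\sqrt{w_J}=L_Jm_J^{-1/2}(\frac12+O(\rho))$. In particular,
$\dist(a_J,E)/\ell_J=\frac12+O(\rho)$, and $\eta_J=\frac3{14}+O(\rho)$
on $\mathcal A$. Since $\frac3{14}<\frac6{25}$, the poles are
admissible for small $\rho$.

We now have
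\[
 e_J=m_J^{-1/2}\,\frac{\frac12+O(\rho)}{t-\frac12+O(\rho)},\qquad
 q_J=m_J^{-1/2}\,\frac{\frac12+O(\rho)}{t-\frac57}
 \quad(J\in\mathcal A).
\]
Putting $\rho=0$ and $t=0,1$ in these formulas gives the values of
$h_J$ and $\psi_J$ on the two children. Hence each of the errors
$\epsilon_J=e_J-h_J$ and $\epsilon_J=q_J-\psi_J$ satisfies
\[
 |\epsilon_J|\le Cm_J^{-1/2}\sum_{k\ge1}\rho^k\mathbf 1_{J^{(k)}}.
\]
As $\int_{J^{(k)}}|f|\,d\mu\le2^km_J\inf_JMf$, we obtain
\[
 |\langle f,\epsilon_J\rangle|^2\le C\rho^2m_J\inf_J(Mf)^2
 \le4C\rho^2\int_{J01}(Mf)^2\,d\mu.
\]
For $J\in\mathcal K$, the cylinders $J01=1^j0^{n+1}1$ are pairwise
disjoint. Sum over $J$ and apply the maximal theorem, whose constant
does not depend on $\mu$. If $V$ and $Q$ are the synthesis maps of
$\{1\}\cup(e_J)_{J\in\mathcal K}$ and $(q_J)_{J\in\mathcal A}$, the
result is
\begin{equation}
 \|V-H\|+\|Q-\Psi\|\le C\rho.
 \label{eq:errors}
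\end{equation}

\smallskip
\emph{The frame.}
By \eqref{eq:model} and \eqref{eq:errors}, we can fix $\rho$,
independently of $N$, so that $V^*Q$ is invertible and
$\|Q\|+\|(V^*Q)^{-1}\|\le C$. Outside $\mathcal K$ we have $q_J=e_J$.
In the canonical orthonormal basis, the synthesis map of
$(q_J)_{J\notin\mathcal Z}$ is therefore
\[
 \begin{pmatrix}V^*Q&0\\ Q'&I\end{pmatrix}:
 \ell^2(\mathcal A)\oplus\ell^2(\G\setminus\mathcal K)
 \longrightarrow
 \bigl(\C\oplus\ell^2(\mathcal K)\bigr)
       \oplus\ell^2(\G\setminus\mathcal K),
\]
where $\|Q'\|\le\|Q\|$. This triangular matrix is invertible, with
absolute bounds for it and its inverse. So the family is a Riesz
basis, uniformly in $N$.

The full family has $N$ further members, namely the orthonormal
vectors $1$ and $e_J$, $J\in\mathcal Z$. It is thus a frame with
uniform bounds. Its synthesis kernel is a graph over
$\C\oplus\ell^2(\mathcal Z)$ and has dimension $N$. Finally, part~(a)
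for this fixed measure gives
$\mathcal C(\lambda)^{1/2}\lesssim\|D\|\le1+\|Q\|$, uniformly in $N$.
The proof of Theorem~\ref{thm:main} is complete.
\end{proof}

\subsection{The Schatten criterion}
Let $n(t;R)$ denote the number of singular values of $R$ larger than
$t$, so that $\|R\|_{S^r}^r=r\int_0^\infty n(t;R)t^{r-1}dt$.

\begin{lemma}[Schatten bounds from size]
\label{lem:schatten}
An operator as in Lemma~\ref{lem:size} satisfies
$\|R\|_{S^r}\lesssim_r\|z\|_{\ell^r}$ for $0<r<\infty$.
\end{lemma}

\begin{proof}
An interval of length $6t$ contains at most $12$ gaps with length in
$(t/2,t]$. Hence each such band of lengths contains at most $12$ gaps
$g\succeq h$ for a given $h$. For the same reason, the balls $B_h$ in
one band have overlap at most $12$. Those with $h\preceq g$ lie in
$B(\xi_g,3\ell_g)$, so they satisfy $\sum\ell_h^s\lesssim\ell_g^s$.
Write $\theta=\ell_h/\ell_g$. Summing over the bands gives
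\begin{equation}
 \sum_{h:\,h\preceq g}\theta^{s+\delta}\lesssim_\delta1,\qquad
 \sum_{g:\,h\preceq g}\theta^{\delta}\lesssim_\delta1,
 \qquad\delta>0.
 \label{eq:bands}
\end{equation}
For $r\le2$ we have $\sigma_g^r\le\sum_{h\preceq g}z_h^r\theta^{sr/2}$.
For $r>2$, H\"older's inequality gives
\[
 \sigma_g^r\le\Bigl(\sum_{h\preceq g}z_h^r\theta^{s/2}\Bigr)
   \Bigl(\sum_{h\preceq g}\theta^{s(r-1)/(r-2)}\Bigr)^{(r-2)/2}.
\]
In both cases \eqref{eq:bands} yields
$\sum_g\sigma_g^r\lesssim_r\sum_hz_h^r$, which we may assume finite.

Given $t>0$, replace $Re_g$ and $z_g$ by zero for the finitely many
gaps with $\sigma_g>t$. No $\sigma_g$ increases, so the new operator
has norm at most $Ct$ on $L^2$ by Lemma~\ref{lem:size}. Thus $R$ is
compact and $n(Ct;R)\le\#\{g:\sigma_g>t\}$. Integration in $t$
finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schatten}]
Write $Re_g=(\alpha_g+\beta_g\kappa_g)q_g$, where
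$\kappa_g(x)=\ell_g/(x-a_g)$. On $E$ we have $|\kappa_g|\le1/c_*$, and
$|q_g|\asymp|e_g|$ by \eqref{eq:difference}. Hence
$|Re_g|\lesssim\zeta_g|e_g|$, and Lemma~\ref{lem:schatten} gives the
upper bound.

If $x\in B(u_g,\ell_g)$ and $y\in B(v_g,\ell_g)$, then
$\kappa_g(x)\le-\frac12$ and $\kappa_g(y)\ge\frac12$. Consequently,
\[
 \zeta_g^2\lesssim|\alpha_g+\beta_g\kappa_g(x)|^2
       +|\alpha_g+\beta_g\kappa_g(y)|^2
 \lesssim\ell_g^s\bigl(|Re_g(x)|^2+|Re_g(y)|^2\bigr).
\]
Averaging over the two balls gives $\|Re_g\|_2\gtrsim\zeta_g$.

Suppose that $R\in S^r$. Fix $t>0$ and any $N$ gaps with $\zeta_g>t$,
where $1\le N<\infty$. Let $\Lambda$ be the diagonal operator with
entries $1/\zeta_g$ at these gaps and zero elsewhere. The operator
$R\Lambda$ has rank at most $N$. By the last estimate and
Lemma~\ref{lem:schatten} with exponent four, its singular values
$s_1,\ldots,s_N$ satisfy
\[
 \sum_js_j^2\ge2cN,\qquad \sum_js_j^4\le CN,
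\]
with $c,C>0$ depending only on the geometric data. If $k$ of them
exceed $\sqrt c$, then
\[
 cN\le\sum_{s_j^2>c}s_j^2\le(kCN)^{1/2},
\]
so $k\ge c^2N/C$. Since $\|\Lambda\|\le1/t$, we have
$n(\sqrt c\,t;R)\ge k$. Therefore
\[
 \#\{g:\zeta_g>t\}\le Cc^{-2}\,n(\sqrt c\,t;R),\qquad t>0.
\]
Integration in $t$ gives $\|\zeta\|_{\ell^r}\lesssim_r\|R\|_{S^r}$.
\end{proof}

\end{document}
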